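\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SB}{\Sigma^\infty B}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}

\title[Stable equivalences between classifying spaces]{Stable equivalences between classifying spaces\\ of compact connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact Lie group is known to be determined by the homotopy type of its classifying space. The main theorem of this paper is that a compact connected Lie group is not determined by the \emph{stable} homotopy type of its classifying space. Two nonisomorphic quotients of $SU(7)\times SU(7)$ have classifying spaces with equivalent suspension spectra, and there is no bound on the number of connected groups sharing one stable type.

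The examples come from a description of the stable genus of $BG$ for every compact connected $G$. We show that spectra of finite type which agree with $\SB G$ at each prime are classified by one determinant in each degree. It follows that uncountably many loop structures on $S^3\times S^3$ have stably equivalent classifying spaces.

In the other direction, we show that the stable type of $BG$ does determine $G$ when $G$ is simply connected. We also give the exact stable classification of the central quotients of $SU(p)^m$ when $p$ is an odd prime and $m$ is prime to $(p-1)/2$.
\end{abstract}

\maketitle

\section{Introduction}

A central achievement of the homotopy theory of classifying spaces is the discovery that passing from a compact Lie group $G$ to $BG$ loses nothing. Notbohm proved that two compact Lie groups with homotopy equivalent classifying spaces are isomorphic \cite{notbohm}. For connected groups, Osse showed that the representation ring with its $\lambda$--operations already suffices \cite{osse}. The corresponding stable problem asks how much of $G$ can be recovered from the suspension spectrum $\SB G$. This spectrum determines every generalized cohomology group of $BG$, together with all stable operations, but it does not come with the cup products.

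For finite groups the stable problem has been studied intensively by means of the Segal conjecture. Nishida proved that $\SB G$ determines the Sylow subgroups of $G$, so that a $p$--group is determined by its stable type \cite{nishida}. A general finite group is not; see Martino and Priddy \cite{martino-priddy}. In this case $\SB G$ is the wedge of its $p$--completions, and one can work a prime at a time.

The connected case has a different character, because the primes are now tied together by rational homology in infinitely many degrees. There are many pairs of connected groups whose classifying spaces agree after completion at each prime, but to assemble these equivalences one must solve infinitely many congruences at once. Already in rank one, where Rector found uncountably many spaces that agree with $BS^3$ at each prime \cite{rector}, McGibbon showed that the gluing data remain visible stably \cite{mcgibbon}. To our knowledge, it has not been decided whether $\SB G$ determines a connected group $G$. The main result of this paper is that it does not.

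\begin{thm}\label{t:main}
Let $p\equiv 3 \pmod 4$ be a prime and let $\zeta$ generate the center of $SU(p)$. For $k\in\F_p^\times$, put
\[
G_k=\bigl(SU(p)\times SU(p)\bigr)/\langle(\zeta,\zeta^k)\rangle .
\]
The groups $G_k$ fall into $(p+1)/4$ isomorphism classes, but the spectra $\SB G_k$ are all equivalent. In particular, for $p=7$ we have $G_1\not\cong G_2$ and $\SB G_1\simeq\SB G_2$.
\end{thm}

No localization or completion is involved in this statement. We deduce it from a general local-to-global principle. For a spectrum $X$ of finite type, write $X_p$ for the $p$--completion and $F_jX$ for $H_j(X;\Z)$ modulo torsion. The \emph{genus} of $X$ is the set of equivalence classes of spectra $Y$ of finite type with $Y_p\simeq X_p$ for every $p$. Let
\[
D=\prod_{j\,:\,F_jX\neq0}\widehat{\Z}^\times .
\]
Given $Y$ in the genus, choose equivalences $X_p\to Y_p$ and bases of all the groups $F_jX$ and $F_jY$. Taking determinants produces an element of $D$. Let $D_0\subset D$ be the subgroup of elements which arise in this way when $Y=X$. The class $d(Y)\in D/D_0$ does not depend on the choices.

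\begin{thm}\label{t:genus}
Let $G$ be a compact connected Lie group and let $X=\SB G$. Then $d$ is a bijection from the genus of $X$ to $D/D_0$. In particular, a spectrum $Y$ of finite type is equivalent to $X$ if and only if there are equivalences $X_p\to Y_p$ whose determinant in each degree is a sign independent of $p$.
\end{thm}

Descriptions of a genus by determinants go back to Zabrodsky's work on finite $H$--spaces \cite{zabrodsky}, and the adelic point of view that we use is due to Wilkerson \cite{wilkerson}. For an infinite complex such as $BG$, equivalences of all finite stages need not come from an equivalence of the whole; see McGibbon and M{\o}ller \cite{mcgibbon-moller}. It may help to say why this difficulty can be overcome stably. Unstable self-maps of $BG$ are scarce, as they must respect the Weyl group. After stabilization the orbit $G/T$ has a dual, and the resulting transfer turns \emph{every} endomorphism of the maximal torus $T$ into a self-map of $\SB G$. There are enough of these maps to correct a family of $p$--adic equivalences one degree at a time, using the density of $SL_n(\Z)$ in $SL_n(\widehat\Z)$. The corrections are made on the whole spectrum, so compactness allows us to pass to the limit.

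Theorem \ref{t:main} belongs to a larger family of examples for which we can also prove a converse. Let $p$ be an odd prime and identify the center of $SU(p)^m$ with $\F_p^m$. For a subspace $C\subset\F_p^m$, put $G_C=SU(p)^m/C$. The groups $G_C$ and $G_{C'}$ are isomorphic precisely when a signed permutation matrix carries $C$ to $C'$. Stably, the signs are replaced by units. Recall that a matrix is \emph{monomial} if it is the product of a permutation matrix and an invertible diagonal matrix.

\begin{thm}\label{t:codes}
Let $p$ be an odd prime and let $C,C'\subset\F_p^m$ be subspaces.
\begin{enumerate}
\item If a monomial matrix of determinant $\pm1$ carries $C$ to $C'$, then $\SB G_C\simeq\SB G_{C'}$.
\item If $\SB G_C\simeq \SB G_{C'}$, then some monomial matrix carries $C$ to $C'$.
\item If $m$ is prime to $(p-1)/2$, then $\SB G_C\simeq \SB G_{C'}$ if and only if some monomial matrix carries $C$ to $C'$.
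\end{enumerate}
\end{thm}

The fundamental group plays an essential role in these examples.

\begin{thm}\label{t:sc}
Let $G$ and $H$ be compact connected Lie groups with $\SB G\simeq\SB H$. If $G$ is simply connected, then $G\cong H$.
\end{thm}

On the other hand, simple connectivity does not help if we allow finite loop spaces that are not Lie groups.

\begin{cor}\label{c:rector}
There are uncountably many homotopy types of simply connected spaces $B$ such that $\Omega B\simeq S^3\times S^3$ and $\Sigma^\infty B\simeq\Sigma^\infty(BS^3\times BS^3)$.
\end{cor}

The plan of the paper is as follows. Section \ref{s:basic} collects the facts about completion that we need. In Section \ref{s:genus} we prove that $d$ is injective, and in Section \ref{s:examples} we construct the equivalences of Theorems \ref{t:main} and \ref{t:codes}. Section \ref{s:rigid} contains the converse statements. Appendix \ref{a:real} gives the standard argument that $d$ is surjective, and Appendix \ref{a:rector} proves Corollary \ref{c:rector}.

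\section{Basic definitions and a review of completion}\label{s:basic}

In this section we fix notation and record two general lemmas. Our reference for completion and the arithmetic square is Bousfield \cite{bousfield}.

\subsection{Maps between completed spectra}

A spectrum has \emph{finite type} if it is bounded below and each of its homology groups is finitely generated. Such a spectrum has finitely generated homotopy groups and a cell structure with finite skeleta $X^{(n)}$. Throughout this section $X$ and $Y$ have finite type. We have
\[
[X_p,Y_p]=[X,Y_p]=\lim_n\,[X^{(n)},Y]\otimes\Z_p .
\]
The $\lim^1$ term vanishes because the groups in the tower are finitely generated $\Z_p$--modules. Thus $[X_p,Y_p]$ is a compact Hausdorff $\Z_p$--module.

A map $\phi\colon X_p\to Y_p$ induces homomorphisms
\[
H_j(X;\F_p)\to H_j(Y;\F_p)
\qquad\text{and}\qquad
F_j\phi\colon F_jX\otimes\Z_p\to F_jY\otimes\Z_p .
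\]
These depend $\Z_p$--linearly on the restriction of $\phi$ to $X^{(j+1)}$, and so they are continuous in $\phi$. The map $\phi$ is an equivalence if and only if it is a mod $p$ homology isomorphism. In particular, the equivalences form a closed subset of $[X_p,Y_p]$.

\begin{lem}\label{l:unit}
Let $r$ be a self-map of $X_p$ such that $F_ir$ is invertible for all $i\le j$. Then there is a self-equivalence $u$ of $X_p$ with $F_iu=F_ir$ for all $i\le j$.
\end{lem}

\begin{proof}
For $m\geq1$, let $E_m$ be the set of self-maps which are invertible on $H_i(X;\F_p)$ for $i\le m$ and agree with $r$ on $F_iX/p^m$ for $i\le j$. These sets are closed and decrease with $m$, so it suffices to show that each is nonempty. Consider the finite group
\[
M=\bigoplus_{i\le m}H_i(X;\F_p)\oplus\bigoplus_{i\le j}F_iX/p^m .
\]
Choose $N\geq1$ such that $r^N$ acts idempotently on $M$. Then $r^{N+1}+1-r^N$ acts as the identity on the kernel of $r^N$. On the image of $r^N$ it acts as $r$, which is invertible there. That image contains each $F_iX/p^m$ with $i\le j$. Therefore $r^{N+1}+1-r^N$ lies in $E_m$.
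\end{proof}

\subsection{Assembling local equivalences}

\begin{lem}\label{l:glue}
Suppose given equivalences $\phi_p\colon X_p\to Y_p$ for all primes $p$, and homomorphisms $g_j\colon F_jX\to F_jY$ for all $j$, such that $F_j\phi_p=g_j\otimes\Z_p$. Then $X\simeq Y$.
\end{lem}

\begin{proof}
Put $\widehat Y=\prod_pY_p$. The spectrum $Y$ is the homotopy pullback of
\[
Y_\Q\longrightarrow(\widehat Y)_\Q\longleftarrow\widehat Y .
\]
The $\phi_p$ define a map $X\to\widehat Y$, and the $g_j$ define a map $X\to Y_\Q$. A map into the rational spectrum $(\widehat Y)_\Q$ is determined by its effect on homotopy groups. Since $\pi_jY$ is finitely generated, the group $\pi_j(\widehat Y)_\Q$ embeds in $\prod_pF_jY\otimes\Q_p$ by the Hurewicz map. The hypothesis thus implies that the two maps $X\to(\widehat Y)_\Q$ are homotopic. We obtain a map $X\to Y$ whose $p$--completion is $\phi_p$. It is a mod $p$ homology isomorphism for every $p$, and so it is an equivalence because $X$ and $Y$ have finite type.
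\end{proof}

\section{The stable genus of $BG$}\label{s:genus}

In this section $G$ is a compact connected Lie group with maximal torus $T$ of rank $r$ and Weyl group $W$. We write $X=\SB G$.

\subsection{Self-maps obtained from the transfer}

The orbit $G/T$ is a closed $G$--manifold, so by equivariant Atiyah duality its suspension $G$--spectrum is dualizable. The associated transfer $S\to\Sigma^\infty G/T_+$ gives, on homotopy orbits, the Becker--Gottlieb transfer of the bundle $BT\to BG$; see \cite{becker-gottlieb} and \cite[Chapter IV]{lms}. Discarding the bottom cells, we have maps
\[
\tau\colon X\to\SB T
\qquad\text{and}\qquad
\iota\colon\SB T\to X
\]
such that $\iota_*\tau_*$ is multiplication by $\chi(G/T)=|W|$ on homology.

\begin{lem}\label{l:maps}
For each $j>0$ there is an integer $N_j\geq1$ with the following property. For every endomorphism $E$ of $F_jX$ there is a map $f\colon X\to X$ with $F_jf=N_jE$ and $F_if=0$ for all $i<j$.
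\end{lem}

\begin{proof}
The monoid $\End(T)=M_r(\Z)$ acts on $BT$. The module $H_{2k}(BT;\Q)$ is the $k$--th symmetric power of the standard representation. Since $M_r(\Z)$ is Zariski dense in the space of matrices, these modules are absolutely irreducible. They are pairwise nonisomorphic, because the scalar $2$ acts on the $k$--th one by $2^k$. By the Jacobson density theorem, the map
\[
\Q[\End(T)]\longrightarrow\prod_{0<i\le j}\End\bigl(H_i(BT;\Q)\bigr)
\]
is surjective.

Choose $a\in\Q[\End(T)]$ acting as $\tau_*E\iota_*$ in degree $j$ and as zero in positive degrees below $j$. Some multiple $Na$ has integer coefficients and so defines a self-map of $\SB T$. The composite $\iota\circ Na\circ\tau$ acts as $N|W|^2E$ on $F_jX$ and as zero on $F_iX$ for $i<j$. Finally, $\End(F_jX)$ is finitely generated, so one integer $N$ serves for all $E$.
\end{proof}

\subsection{Self-equivalences of determinant one}

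Lemma \ref{l:maps} gives no control over the degrees above $j$. We regain control of the determinants in those degrees by taking commutators.

\begin{defn}
Let $Y$ have finite type. A self-equivalence $u$ of $Y_p$ is \emph{special} if $\det F_iu=1$ for all $i$. We write
\[
U_{j,p}(Y)\subset SL(F_jY\otimes\Z_p)
\]
for the group of all $F_ju$, where $u$ is special and $F_iu=1$ for all $i<j$.
\end{defn}

\begin{prop}\label{p:open}
Let $Y$ be in the genus of $X$. For each $j$, the product $\prod_pU_{j,p}(Y)$ is an open subgroup of $SL(F_jY\otimes\widehat\Z)$.
\end{prop}

\begin{proof}
We must show that $U_{j,p}(Y)$ is open for all $p$ and is the whole group for all but finitely many $p$. Conjugating by an equivalence $X_p\simeq Y_p$, we may assume that $Y=X$. Choose a basis $F_jX\cong\Z^n$. There is nothing to prove if $n\le1$, so let $n\geq2$.

Let $V_p\subset GL_n(\Z_p)$ be the group of all $F_ju$, where $u$ is any self-equivalence of $X_p$ with $F_iu=1$ for $i<j$. A commutator of self-equivalences is special. Hence $U_{j,p}(X)$ contains the commutator subgroup of $V_p$. It is also closed, being the continuous image of a closed subset of $[X_p,X_p]$.

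Write $e_{ab}(t)$ for the elementary matrix with entry $t$ in position $(a,b)$, where $a\neq b$. Write $d_a(s)$ for the diagonal matrix with entry $1+s$ in position $a$ and $1$ elsewhere. When $1+s$ is a unit,
\begin{equation}\label{e:comm}
d_a(s)\,e_{ab}(t)\,d_a(s)^{-1}\,e_{ab}(t)^{-1}=e_{ab}(st).
\end{equation}

By $\Z_p$--linearity, Lemma \ref{l:maps} also holds for self-maps of $X_p$ and matrices $E\in M_n(\Z_p)$. For any self-map $f$ of $X_p$, the map $1+pf$ is an equivalence. It follows that $V_p$ contains every matrix congruent to $1$ modulo $pN_j$. By \eqref{e:comm}, the group $U_{j,p}(X)$ contains $e_{ab}(t)$ for all $t\in(pN_j)^2\Z_p$. A closed subgroup of $SL_n(\Z_p)$ with this property has Lie algebra $\mathfrak{sl}_n(\Q_p)$ and is therefore open.

Now suppose that $p$ does not divide $2N_j$. Given $g\in GL_n(\Z_p)$, Lemma \ref{l:maps} provides $f$ with $F_jf=g-1$ and $F_if=0$ for $i<j$. Applying Lemma \ref{l:unit} to $1+f$, we find that $g\in V_p$. Taking $s=1$ in \eqref{e:comm} shows that $U_{j,p}(X)$ contains all elementary matrices, and these generate $SL_n(\Z_p)$.
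\end{proof}

\subsection{The local-to-global principle}

\begin{thm}\label{t:local-global}
Let $Y$ and $Y'$ be in the genus of $X$, and choose bases of all the groups $F_jY$ and $F_jY'$. Suppose that for every $p$ there is an equivalence $Y_p\to Y'_p$ which has determinant $1$ in every degree. Then $Y\simeq Y'$.
\end{thm}

\begin{proof}
Let $n_j$ be the rank of $F_jY$; it is zero for $j\le0$. Let $C_p(0)$ be the set of equivalences $Y_p\to Y'_p$ with determinant $1$ in every degree. This set is compact, and it is nonempty by hypothesis. We construct matrices $g_j\in SL_{n_j}(\Z)$ inductively so that the closed sets
\[
C_p(j)=\{\phi\in C_p(0)\mid F_i\phi=g_i\text{ for all }i\le j\}
\]
are nonempty for every prime $p$.

Suppose that $g_1,\dots,g_{j-1}$ have been chosen, and pick $\phi_p\in C_p(j-1)$ for each $p$. By Proposition \ref{p:open}, the set
\[
\prod_p F_j\phi_p\cdot U_{j,p}(Y)
\]
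is a nonempty open subset of $SL_{n_j}(\widehat\Z)$. The group $SL_{n_j}(\Z)$ surjects onto $SL_{n_j}(\Z/N)$ for every $N$, so this open set contains an integral matrix $g_j$. For each $p$ there is thus a special self-equivalence $u_p$ of $Y_p$ with $F_iu_p=1$ for $i<j$ and $F_j(\phi_pu_p)=g_j$. Then $\phi_pu_p\in C_p(j)$, which completes the induction.

By compactness, $\bigcap_jC_p(j)$ is nonempty for each $p$. Lemma \ref{l:glue} now shows that $Y\simeq Y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:genus}]
An element of $D_0$ is the product of a sequence of signs and the determinants of a family of self-equivalences of the $X_p$. Suppose that $d(Y)=d(Y')$. After changing bases and composing with such self-equivalences, we can arrange that the chosen equivalences $X_p\to Y_p$ and $X_p\to Y'_p$ have the same determinants. The resulting equivalences $Y_p\to Y'_p$ have determinant $1$, so $Y\simeq Y'$ by Theorem \ref{t:local-global}. Thus $d$ is injective. Surjectivity is Proposition \ref{p:real}.
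\end{proof}

\section{Groups with stably equivalent classifying spaces}\label{s:examples}

In this section $p$ is a fixed odd prime, and $\ell$ denotes an arbitrary prime.

\subsection{Central quotients of $SU(p)^m$}

An isomorphism $G_C\to G_{C'}$ lifts to an automorphism of the universal cover $SU(p)^m$ carrying $C$ to $C'$. Modulo inner automorphisms, the automorphisms of $SU(p)^m$ are generated by permutations of the factors and complex conjugation in single factors. These act on the center by signed permutation matrices. This proves the isomorphism criterion stated in the introduction.

For a compact connected Lie group $G$ with maximal torus $T$, write $L_G=\pi_1(T)\otimes\Z_p$ and regard the Weyl group $W_G$ as a subgroup of $GL(L_G)$. We use the following consequence of the classification of $p$--compact groups and their automorphisms.

\begin{thm}[{Andersen, Grodal, M{\o}ller and Viruel \cite[Theorem 1.1]{agmv}}]\label{t:agmv}
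Let $p$ be odd and let $G$ and $H$ be compact connected Lie groups. Every isomorphism $L_G\to L_H$ which conjugates $W_G$ onto $W_H$ is induced by a homotopy equivalence $BG_p^\wedge\to BH_p^\wedge$. That is, the equivalence extends, up to homotopy, the corresponding map between the completed classifying spaces of the maximal tori.
\end{thm}

Let $R\subset R'$ be the coroot and coweight lattices of $SU(p)$, tensored with $\Z_p$. Then $R'/R$ is the center $\F_p$. The lattice $L_C$ of $G_C$ is the preimage of $C$ in $(R')^m$, and the Weyl group is $\Sigma_p^m$.

\subsection{Construction of the equivalences}

\begin{proof}[Proof of Theorem \ref{t:codes}(1)]
Signed permutations do not change the isomorphism type of $G_C$. We may therefore assume that $C'=aC$, where $a=\operatorname{diag}(a_1,\dots,a_m)$ and $a_1\cdots a_m=1$. Choose lifts $\omega_i\in\Z_p^\times$ of the $a_i$ with $\omega_1\cdots\omega_m=1$.

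Put $X=\SB G_C$ and $Y=\SB G_{C'}$, and let $A=H_*(BSU(p);\Q)$. The maps
\[
BG_C\longleftarrow BSU(p)^m\longrightarrow BG_{C'}
\]
are isomorphisms on homology with $\Z[1/p]$ coefficients. They identify $F_jX$ and $F_jY$, for $j>0$, with two lattices in the same rational vector space $(A^{\otimes m})_j$. For $\ell\neq p$ they also give an equivalence $\phi_\ell\colon X_\ell\to Y_\ell$ which induces the identity of $(A^{\otimes m})_j\otimes\Q_\ell$.

At the prime $p$, consider the automorphism of $(R')^m$ which multiplies the $i$--th factor by $\omega_i$. It commutes with the Weyl group and carries $L_C$ onto $L_{C'}$. Theorem \ref{t:agmv} therefore gives an equivalence $\phi_p\colon X_p\to Y_p$. The rational homology of the classifying space of the maximal torus surjects onto $A^{\otimes m}$. Hence $\phi_p$ acts on
\[
A_{2k_1}\otimes\dots\otimes A_{2k_m}\otimes\Q_p
\]
as multiplication by $\omega_1^{k_1}\cdots\omega_m^{k_m}$. Its determinant as an automorphism of $(A^{\otimes m})_j\otimes\Q_p$ is $\prod_i\omega_i^{e_i}$, where
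\[
e_i=\sum_{2k_1+\dots+2k_m=j}k_i\,\dim\bigl(A_{2k_1}\otimes\dots\otimes A_{2k_m}\bigr).
\]
By symmetry $e_i$ does not depend on $i$, so this determinant is $1$.

Now choose bases of $F_jX$ and $F_jY$. Let $\delta_j\in\Q^\times$ be the determinant of the identity map of $(A^{\otimes m})_j$ with respect to these two bases. We have shown that $\det F_j\phi_\ell=\delta_j$ for every prime $\ell$, including $\ell=p$. Each $F_j\phi_\ell$ is invertible over $\Z_\ell$, so $\delta_j=\pm1$. Theorem \ref{t:genus} gives $X\simeq Y$.
\end{proof}

\begin{cor}\label{c:coprime}
Suppose that $m$ is prime to $(p-1)/2$ and that a monomial matrix $M$ carries $C$ to $C'$. Then $\SB G_C\simeq\SB G_{C'}$.
\end{cor}

\begin{proof}
Every element of $\F_p^\times/\{\pm1\}$ is an $m$--th power. Thus some scalar multiple of $M$ has determinant $\pm1$, and it still carries $C$ to $C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
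The group $G_k$ corresponds to the line spanned by $(1,k)$ in $\F_p^2$. Diagonal matrices permute these lines transitively, and $(p-1)/2$ is odd. By Corollary \ref{c:coprime}, the spectra $\SB G_k$ are all equivalent.

On the other hand, $G_k\cong G_l$ if and only if $l=\pm k^{\pm1}$. The isomorphism classes thus correspond to the orbits of inversion on $\F_p^\times/\{\pm1\}$. This group has odd order $(p-1)/2$, so there are $1+(p-3)/4=(p+1)/4$ orbits.
\end{proof}

\section{Invariants of the stable homotopy type}\label{s:rigid}

We turn to the converse statements. The method is to extract from $\SB G$ a permutation module which carries information about the Weyl group. Modules of this kind were used by Martino and Priddy \cite{martino-priddy}.

\subsection{A permutation module}

We need the following form of the Segal conjecture.

\begin{thm}[May, Snaith and Zelewski \cite{msz}]\label{t:msz}
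Let $A$ be a finite $p$--group and $G$ a compact Lie group. Then $[\SB A_+,(\SB G_+)_p]$ is a free $\Z_p$--module. It has a basis indexed by the conjugacy classes of pairs consisting of a subgroup $A'\subset A$ and a homomorphism $\rho\colon A'\to G$. The corresponding basis element is the transfer $\SB A_+\to\SB A'_+$ followed by $B\rho$.
\end{thm}

In the next proposition $p$ is any prime. The groups $G$ and $H$ in it have the same rank $r$, since the rank is the order of the pole of the rational Poincar\'e series of $BG$ at $1$. We choose bases of $L_G$ and $L_H$. For $k\geq2$, reduction embeds both Weyl groups in $\Gamma_k=GL_r(\Z/p^k)$, by Minkowski's lemma.

\begin{prop}\label{p:perm}
Let $G$ and $H$ be compact connected Lie groups with $\SB G\simeq\SB H$. For all sufficiently large $k$, there is an isomorphism of $\Z_p[\Gamma_k]$--modules
\[
\Z_p[\Gamma_k/W_G]\cong\Z_p[\Gamma_k/W_H].
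\]
\end{prop}

\begin{proof}
Let $A=(\Z/p^k)^r$, so that $\Aut(A)=\Gamma_k$. Consider the submodule of $[\SB A_+,(\SB G_+)_p]$ generated by two kinds of maps: those which factor through the transfer to a proper subgroup of $A$, and those which factor through the projection to a proper quotient of $A$. Let $I(G)$ be the quotient by this submodule. As a $\Gamma_k$--module, $I(G)$ depends only on $\SB G_+\simeq\SB G\vee S$. By Theorem \ref{t:msz}, it is the permutation module on the conjugacy classes of injective homomorphisms $\rho\colon A\to G$.

Let $p^c$ be the $p$--part of $|W_G|$ and suppose that $k\geq c+2$. By a theorem of Borel and Serre \cite{borel-serre}, a finite $p$--subgroup of $G$ is conjugate into the normalizer of $T$. We may thus assume that $\rho(A)$ normalizes $T$. Then $\rho(p^cA)$ lies in $T$, and by counting it is the whole $p^{k-c}$--torsion subgroup of $T$. The Weyl group acts faithfully on this subgroup. Since $A$ is abelian, $\rho(A)$ has trivial image in $W_G$.

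Hence $\rho$ is an isomorphism onto the $p^k$--torsion subgroup of $T$. Two homomorphisms into $T$ are conjugate in $G$ if and only if they differ by an element of $W_G$. Therefore $I(G)\cong\Z_p[\Gamma_k/W_G]$, and likewise for $H$.
\end{proof}

\begin{cor}\label{c:marks}
Let $G$ and $H$ be as in Proposition \ref{p:perm}.
\begin{enumerate}
\item For large $k$, each conjugacy class of $\Gamma_k$ contains equally many elements of $W_G$ and of $W_H$.
\item Let $Q=P\rtimes\langle c\rangle$ be a subgroup of $W_G$, where $P$ is a $p$--group and $c$ has order prime to $p$. Then there is an isomorphism $\phi\colon L_G\to L_H$ with $\phi Q\phi^{-1}\subset W_H$.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement expresses the equality of the two permutation characters.

For the second we use an observation that goes back to Conlon \cite{conlon}: the module $\Z_p[\Omega]$ determines the number of $Q$--fixed points of a finite $\Gamma_k$--set $\Omega$. Indeed, the quotient of $\F_p[\Omega]^P$ by the traces from proper subgroups of $P$ is $\F_p[\Omega^P]$, and the Brauer character of $c$ on this quotient is $|\Omega^Q|$. Since $Q$ fixes a point of $\Gamma_k/W_G$, it fixes a point of $\Gamma_k/W_H$. So for each large $k$, some element of $GL_r(\Z_p)$ conjugates $Q$ into $W_H$ modulo $p^k$. The sets of such elements are closed and decrease with $k$, and we take $\phi$ in their intersection.
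\end{proof}

\subsection{The converse for quotients of $SU(p)^m$}

\begin{proof}[Proof of Theorem \ref{t:codes}(2) and (3)]
Let $N=\F_p\rtimes\F_p^\times\subset\Sigma_p$ be the affine group, which is the normalizer of a Sylow $p$--subgroup. Let $P=\F_p^m\subset W=\Sigma_p^m$, and let $Q$ be generated by $P$ and the diagonal copy of $\F_p^\times$. Corollary \ref{c:marks} gives an isomorphism $\phi\colon L_C\to L_{C'}$ with $\phi Q\phi^{-1}\subset W$. Since $P$ is a Sylow subgroup of $W$, we may assume that $\phi P\phi^{-1}=P$. Then $\phi Q\phi^{-1}\subset N^m$.

Write $R^m\otimes\Q=V_1\oplus\dots\oplus V_m$. The $V_i$ are irreducible $\Q_p[P]$--modules with distinct kernels, so $\phi$ permutes them. After permuting the coordinates of $C'$, we may assume that $\phi$ preserves each $V_i$. The image of $Q$ in $GL(V_i)$ is $N$, so $\phi|V_i$ normalizes $N$. Every automorphism of $N$ is inner. Moreover, $N$ is doubly transitive and so acts absolutely irreducibly on $V_i$. After composing $\phi$ with an element of $N^m$, we may therefore assume that it acts on each $V_i$ by a scalar $\lambda_i\in\Q_p^\times$.

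Now $\phi$ commutes with $W$. Since $p$ is odd, the span of the elements $v-wv$ with $w\in W$ and $v\in L_C$ is $R^m$, and the same holds for $L_{C'}$. Thus $\phi(R^m)=R^m$ and each $\lambda_i$ is a unit. The reduction of $\operatorname{diag}(\lambda_1,\dots,\lambda_m)$ carries $C=L_C/R^m$ to $C'$. This proves (2), and (3) follows from (2) and Corollary \ref{c:coprime}.
\end{proof}

\subsection{Simply connected groups}

Garge showed that a Weyl group can be recovered from the characteristic polynomials of its elements \cite{garge}. Here we also know how often each polynomial occurs. This allows a short argument, which at the same time separates the types $B_n$ and $C_n$.

Take $p=2$. For $w\in W_G$, let $m_d(w)$ be the multiplicity of the $d$--th cyclotomic polynomial in the characteristic polynomial of $w$. Let $f(w)$ be the dimension of the fixed space of $w$ on $L_G/2$. Define
\[
\Phi_G=\sum_{w\in W_G}z^{f(w)}\prod_{d\geq1}y_d^{m_d(w)}\in\Z[z,y_1,y_2,\dots].
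\]
Then $\Phi_{G\times H}=\Phi_G\Phi_H$.

\begin{lem}\label{l:poly}
If $G$ and $H$ are simply connected and $\Phi_G=\Phi_H$, then $G\cong H$.
\end{lem}

\begin{proof}
Let $K$ be simple, of rank $n$ and Coxeter number $h$. By Springer \cite[Theorems 3.4 and 4.2]{springer}, no element of $W_K$ has an eigenvalue of order greater than $h$. Moreover, the elements with an eigenvalue of order $h$ are precisely the Coxeter elements, which are all conjugate and have $m_h=1$. So $\Phi_K$ does not involve $y_d$ for $d>h$. It has degree one in $y_h$, and the coefficient of $y_h$ is a constant times a monomial. The identity contributes $(zy_1)^n$, and this is the only term involving no $y_d$ with $d>1$. The Coxeter term does not involve $y_1$. In particular, no $y_d$ divides $\Phi_K$.

Write $G$ and $H$ as products of simple groups. Let $h$ be the largest Coxeter number among all the factors. By symmetry, we may assume that it belongs to a factor $K$ of $G$. Regard $\Phi_G=\Phi_H$ as a polynomial in $y_h$ over the field of rational functions in the other variables. By unique factorization, $\Phi_K$ is associate to $\Phi_{K'}$ for some factor $K'$ of $H$ with Coxeter number $h$. Comparing coefficients of $y_h$, we find that $\Phi_K/\Phi_{K'}$ is a constant times a Laurent monomial. This monomial involves no $y_d$, since no $y_d$ divides either polynomial. Comparing the identity terms then gives $\Phi_K=\Phi_{K'}$.

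The Coxeter elements of $K$ and $K'$ thus have the same characteristic polynomial, so the two groups have the same exponents. Either they are isomorphic, or they are $Sp(n)$ and $Spin(2n+1)$ with $n\geq3$. We exclude the second case by looking at reflections.

For $Sp(n)$ the lattice is $\Z_2^n$, and changing the sign of one coordinate acts trivially modulo $2$. So $\Phi_{Sp(n)}$ contains the monomial $z^ny_1^{n-1}y_2$. For $Spin(2n+1)$ the lattice consists of the vectors with even coordinate sum. Each coroot $\alpha^\vee$ is primitive in this lattice, and for $n\geq3$ each root $\alpha$ takes an odd value on it. No reflection $v\mapsto v-\alpha(v)\alpha^\vee$ is then trivial modulo $2$, and that monomial does not occur.

Hence $K\cong K'$. We cancel $\Phi_K$ and conclude by induction on the number of factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sc}]
Since $\pi_1H\cong H_2(BH;\Z)\cong H_2(BG;\Z)=0$, the group $H$ is simply connected. Both $f(w)$ and the characteristic polynomial modulo $2^k$ are class functions on $\Gamma_k$. For large $k$, the finitely many characteristic polynomials of elements of $W_G$ and $W_H$ remain distinct modulo $2^k$. Corollary \ref{c:marks}(1) therefore gives $\Phi_G=\Phi_H$, and Lemma \ref{l:poly} applies.
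\end{proof}

\begin{rem}
In all of our examples, $BG$ and $BH$ are homotopy equivalent after completion at each prime. We do not know whether this holds for every pair of connected groups with stably equivalent classifying spaces. Nor have we computed the subgroup $D_0$ explicitly, which would be needed to extend Theorem \ref{t:codes}(3) to all $m$.
\end{rem}

\appendix

\section{Realization of determinants}\label{a:real}

We complete the proof of Theorem \ref{t:genus} by the usual regluing construction.

\begin{prop}\label{p:real}
For any spectrum $X$ of finite type, the map $d$ from the genus of $X$ to $D/D_0$ is surjective.
\end{prop}

\begin{proof}
Let $\A=\widehat\Z\otimes\Q$ and $\widehat X=\prod_pX_p$, so that $\pi_j(\widehat X)_\Q=F_jX\otimes\A$. Given $(\delta_j)\in D$, choose automorphisms $\theta_j$ of $F_jX\otimes\widehat\Z$ with determinant $\delta_j$. They define a self-equivalence $\theta$ of the rational spectrum $(\widehat X)_\Q$. Let $Y$ be the homotopy pullback of
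\[
X_\Q\longrightarrow(\widehat X)_\Q\longleftarrow\widehat X,
\]
where the right-hand map is rationalization followed by $\theta$.

On $\pi_j$, the right-hand map has finite kernel and compact open image. The subgroup $F_jX\otimes\Q$ is dense in $F_jX\otimes\A$ and meets any compact open subgroup in a lattice. The Mayer--Vietoris sequence thus shows that $Y$ has finite type.

The fiber of $Y\to\widehat X$ is rational, so this map induces equivalences $Y_p\to X_p$. Let $\phi_p$ be their inverses. The map $Y\to X_\Q$ is a rational equivalence. It identifies $F_jY$ with a lattice in $F_jX\otimes\Q$ whose closure in $F_jX\otimes\A$ is $\theta_j(F_jX\otimes\widehat\Z)=F_jX\otimes\widehat\Z$. Hence $F_jY=F_jX$, and $F_j\phi_p$ is the $p$--component of $\theta_j$. Therefore $d(Y)$ is the class of $(\delta_j)$.
\end{proof}

\section{Loop structures on $S^3\times S^3$}\label{a:rector}

We recall Rector's construction \cite{rector}. Let $q\in H^4(BS^3;\Z)$ be the generator which restricts to the square of the generator of $H^2(BS^1;\Z)$. For $u=(u_p)\in\widehat\Z^\times$, reglue the arithmetic square of $BS^3$ by multiplication by $u$ on $K(\A,4)$. The result is a simply connected space $B_u$ with $\Omega B_u\simeq S^3$ and $H^*(B_u;\Z)=\Z[x]$. It comes with equivalences $(BS^3)^\wedge_p\to(B_u)^\wedge_p$ which pull $x$ back to $u_pq$.

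\begin{proof}[Proof of Corollary \ref{c:rector}]
Let $B=B_u\times B_{u^{-1}}$, with cohomology ring $\Z[x,y]$. The product of the given $p$--adic equivalences pulls $x^iy^{k-i}$ back to $u_p^{2i-k}\,q^i\otimes q^{k-i}$. Its determinant in degree $4k$ is
\[
\prod_{i=0}^ku_p^{2i-k}=1 .
\]
By Theorem \ref{t:genus}, we have $\Sigma^\infty B\simeq\Sigma^\infty(BS^3\times BS^3)$.

It remains to distinguish uncountably many of the spaces $B$. For $p$ odd, let $\lambda_p$ be the Legendre symbol of $u_p$ and put $e=(p+1)/2$. From $P^1q=2q^e$ we obtain
\[
P^1(ax+by)=2\lambda_p(ax^e+by^e)
\]
for all integers $a$ and $b$. If $p$ does not divide $ab$, this class is not a multiple of $(ax+by)^e$ modulo $p$. Thus $\pm x$ and $\pm y$ are the only indivisible classes $v\in H^4(B;\Z)$ for which $P^1v$ is a multiple of $v^e$ for every odd $p$.

When $p\equiv1\pmod4$ the exponent $e$ is odd, so each of these four classes satisfies $P^1v=2\lambda_pv^e$. The signs $\lambda_p$ for $p\equiv1\pmod 4$ are therefore homotopy invariants of $B$, and they can be prescribed arbitrarily.
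\end{proof}

\end{document}
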